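\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title[Rapid mixing on nilmanifolds]{A short proof of rapid mixing for random walks on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

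\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Dolgopyat, Durham and Kim
that almost every $m$-tuple of translations of a step-$s$ nilmanifold generates
rapid mixing walks when $m\geq\max(2,s)$. A separate argument shows that, once
the probabilities of the steps are fixed, two translations are enough on every
nilmanifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=G/\Gamma$ be a compact nilmanifold, where $G$ is a connected, simply
connected nilpotent Lie group and $\Gamma$ is a lattice. Write $\mu$ for the
invariant probability measure on $M$. Given $g_1,\dots,g_m\in G$ and a
probability vector $\vec p=(p_1,\dots,p_m)$, whose entries are always assumed
positive, consider the walk that jumps from $x$ to $g_ix$ with probability
$p_i$. Its Markov operator and its correlations are
\[
\cL A(x)=\sum_{i=1}^m p_iA(g_ix),\qquad
\rho_{A,B}(N)=\int(\cL^NA)B\,d\mu-\int A\,d\mu\int B\,d\mu .
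\]

\begin{definition}
The walk is \emph{rapid mixing} if to each $q\in\N$ there correspond $C$ and $r$
such that $|\rho_{A,B}(N)|\leq CN^{-q}\|A\|_{C^r}\|B\|_{C^r}$ for all
$A,B\in C^r(M)$ and $N\geq1$.
\end{definition}

Our aim is a simple proof of the following theorem of Dolgopyat, Durham and Kim.
The words ``almost every'' refer to the Haar measure of $G^m$.

\begin{lettertheorem}[\cite{DDK}]\label{ThA}
Suppose that $G$ has step $s$ and $m\geq\max(2,s)$. Then for almost every
$(g_1,\dots,g_m)$, the walk is rapid mixing for every $\vec p$.
\end{lettertheorem}

The threshold is stated in \cite{DDK} as $s$. For $s=1$ it must be read as $2$,
because a single translation of a torus does not mix. As in \cite{DDK}, our
exceptional set is independent of $\vec p$ and is determined by the images of
the $g_i$ in $G/[G,G]$.

We keep the outline of \cite{DDK}, which is to expand in central characters and
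find a polynomially small spectral gap at each frequency. There the gap comes
from cancellation between two trajectories of the walk. This requires two
\emph{positive} words of equal length whose ratio is central and Diophantine.
The words are obtained by a recursive construction, a Zariski density argument,
the analysis of a family of polynomial maps ($m$-greatness), and the theorem of
Kleinbock and Margulis \cite{KM}.

None of these four steps is needed if one works in $L^2$, because inverse
letters can then be used. Indeed, if the norms of $f_j=\cL^jf$ decrease slowly,
then each $g_i$ takes $f_j$ close to $f_{j+1}$, and so each $g_i^{-1}$ takes
$f_{j+1}$ close to $f_j$. Hence a commutator almost fixes $f_j$. But the plain
commutator $[g_1,\dots,g_s]$ is central, so at each frequency it acts by a
scalar, and an elementary estimate keeps this scalar away from $1$. The only
outside tools are Malcev bases, the Baker--Campbell--Hausdorff formula and
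Fourier series.

The same proof gives the second theorem of \cite{DDK}.

\begin{lettertheorem}[\cite{DDK}]\label{ThB}
For quasi-abelian groups, triangular groups and groups of step at most $3$, the
conclusion of Theorem~\ref{ThA} holds for all $m\geq2$.
\end{lettertheorem}

Whether two generators suffice for every $G$ is left open in \cite[\S5.3]{DDK}.
As a complement, we show that they do when $\vec p$ is chosen first.

\begin{lettertheorem}\label{ThC}
Let $M$ be any nilmanifold, let $m\geq2$, and fix $\vec p$. Then the walk is
rapid mixing for almost every $(g_1,\dots,g_m)$.
\end{lettertheorem}

Our exceptional set in Theorem~\ref{ThC} depends on $\vec p$, so this theorem
does not contain the first two. It is not used in their proofs.

The study of rapid mixing through Diophantine conditions, and the question of
its prevalence, go back to \cite{D02}. Our key Lemma~\ref{LmGap} combines two
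familiar devices: the convexity argument for averages of unitary operators (see
\cite{DL,LW}) and telescoping along a word (see \cite{DSC}). On finite nilpotent
groups, iterated commutators are used to bound relaxation times in \cite{HHS}.
Lemma~\ref{LmDio} is classical, and sublevel set estimates of the same kind are
applied to word maps on nilpotent groups in \cite{ABRS}. The integration by
parts behind Theorem~\ref{ThC} is an infinitesimal form of the classical
argument for the Lebesgue spectrum of nilflows \cite{AGH}. See \cite{AFRU} for
shearing on nilmanifolds and \cite{RT} for decay estimates by commutator
methods.

The paper is arranged as follows. Section~\ref{ScPrelim} sets up the notation
and proves the Diophantine lemma. Theorem~\ref{ThA} is proved in
Section~\ref{ScMix}. Sections~\ref{ScSpecial} and~\ref{ScDrift} treat
Theorems~\ref{ThB} and~\ref{ThC}. Appendix~\ref{AppSup} recovers the uniform
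bound on $\cL^NA$ obtained in \cite{DDK}.

\section{Preliminaries on nilmanifolds}\label{ScPrelim}

The structural facts in \S\ref{SsLie} can be found in
\cite[Chapters 1 and 5]{CG}. The letters $c,C$ denote positive constants that
may change from line to line. They never depend on the time $N$, the frequency
$\lambda$ or the observables.

\subsection{Nilpotent Lie groups and lattices}\label{SsLie}
Let $\g$ be the Lie algebra of $G$. The map $\exp:\g\to G$ is a diffeomorphism
taking Lebesgue measure to Haar measure. Put $\g_1=\g$ and $\g_{k+1}=[\g_k,\g]$.
Thus $\g_k$ is spanned by the brackets
$[Y_1,\dots,Y_k]:=[\dots[Y_1,Y_2],\dots,Y_k]$, and $[\g_j,\g_k]\subset\g_{j+k}$.
The \emph{step} is the largest $s$ with $\g_s\neq0$. The subgroup
$G_s=\exp\g_s$ is central.

Group commutators $[g,h]=ghg^{-1}h^{-1}$ are iterated in the same way. By the
Baker--Campbell--Hausdorff formula, $\log[\exp X,\exp Y]\equiv[X,Y]$ modulo
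$\g_{k+2}$ when $X\in\g_k$. By induction,
\begin{equation}\label{EqBCH}
[\exp Y_1,\dots,\exp Y_s]=\exp[Y_1,\dots,Y_s].
\end{equation}

Fix a Malcev basis $X_1,\dots,X_{\dim M}$ strongly based on $\Gamma$ and passing
through the $\g_k$. We use the following properties of it.
\begin{itemize}
\item Its structure constants are rational. So for some $\kappa\in\N$, all
iterated brackets of basis vectors have coordinates in $\kappa^{-1}\Z$.
\item Each $\g_k$ is spanned by a final segment of the basis. If
$Z_1,\dots,Z_d$ is the segment spanning $\g_s$, then
$\Gamma\cap G_s=\exp(\Z Z_1+\dots+\Z Z_d)$.
\item $\bar M=G/G_s\Gamma$ is a nilmanifold of step $s-1$ (a point if $s=1$),
and the basis vectors outside $\g_s$ project to a basis of the same kind for
$\bar M$.
\end{itemize}
With $n=\dim\g/\g_2$, write
\[
V_i=\log g_i\equiv\sum_{j=1}^n\alpha_{ij}X_j \pmod{\g_2}.
\]
We call $\alpha=(\alpha_{ij})\in\R^{mn}$ the \emph{horizontal coordinates} of
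the tuple. If $s\geq2$, they do not change when the walk is projected to
$\bar M$.

\subsection{Fourier series along the center}
The operators $U_gA(x)=A(gx)$ are unitary on $L^2(M)$ and satisfy
$U_{gh}=U_hU_g$. Each $Y\in\g$ acts on functions by
$YA(x)=\frac{d}{dt}A(\exp(tY)x)|_{t=0}$. We let $\|A\|_{C^r}$ be the maximum of
$\sup|X_{j_1}\cdots X_{j_k}A|$ over all $k\leq r$ and all indices.

The torus $\Tor^d$ acts on $M$ by $t\cdot x=\exp(\sum t_jZ_j)x$. This action
commutes with $G$, and its quotient is $\bar M$. Identify $\lambda\in\Z^d$ with
the functional $Z_j\mapsto\lambda_j$ on $\g_s$, and put
$|\lambda|=\max|\lambda_j|$. Then $L^2(M)$ is the orthogonal sum of the
$G$-invariant spaces
\[
H_\lambda=\{f\in L^2(M):\ U_{\exp Z}f=e^{2\pi i\lambda(Z)}f
\text{ for all }Z\in\g_s\}.
\]
The component of $A$ in $H_\lambda$ is
$A_\lambda(x)=\int_{\Tor^d}e^{-2\pi i\lambda\cdot t}A(t\cdot x)\,dt$. In
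particular $A_0$ is a function on $\bar M$ with the same mean as $A$, and
$\|A_0\|_{C^r}\leq\|A\|_{C^r}$. For $\lambda\neq0$, integrating by parts $r$
times in a variable $t_j$ with $|\lambda_j|=|\lambda|$ gives
\begin{equation}\label{EqFourier}
\|A_\lambda\|_{C^k}\leq|\lambda|^{-r}\|A\|_{C^{k+r}} .
\end{equation}

\subsection{Diophantine conditions}
Let $\cP_k(D)$ be the set of nonzero integer polynomials of degree at most $k$
in $D$ variables, and let $\|P\|$ be the largest absolute value of a coefficient
of $P$. Call $\alpha\in\R^D$ \emph{$k$-Diophantine} if there are $\gamma,\tau>0$
such that
\begin{equation}\label{EqDio}
|P(\alpha)|\geq\gamma\|P\|^{-\tau}\quad\text{for all }P\in\cP_k(D).
\end{equation}

\begin{lemma}\label{LmDio}
For each $k\geq1$, almost every $\alpha\in\R^D$ is $k$-Diophantine.
\end{lemma}

\begin{proof}
Let $I$ be a product of $D$ unit intervals and let $0<\eps\leq1$. We show by
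induction on $D$ that for all $k\geq0$ and $P\in\cP_k(D)$,
\begin{equation}\label{EqSub}
\Leb\{x\in I:|P(x)|<\eps^k\}\leq2k\eps .
\end{equation}
If $D=0$, then $P$ is a nonzero integer and the set is empty. Otherwise write
$x=(y,t)$ with $t\in\R$, and let $Q(y)t^j$ be the leading term of $P$ in $t$, so
that $Q\in\cP_{k-j}(D-1)$. Outside a set of $y$ of measure at most $2(k-j)\eps$
we have $|Q(y)|\geq\eps^{k-j}$. For such $y$, factor
$P(y,t)=Q(y)(t-z_1)\cdots(t-z_j)$ over $\mathbb C$. Outside a set of $t$ of
measure at most $2j\eps$, every $|t-z_i|$ is at least $\eps$. This proves
\eqref{EqSub}.

Now identify $\cP_k(D)$ with $\Z^L\setminus\{0\}$, where $L$ is the number of
monomials. Apply \eqref{EqSub} with $\eps=\delta\|P\|^{-L-1}$ and sum over $P$.
The series converges, so \eqref{EqDio} holds with $\gamma=\delta^k$ and
$\tau=k(L+1)$ outside a subset of $I$ of measure $O(\delta)$. Let $\delta\to0$.
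\end{proof}

\section{Balanced words and mixing}\label{ScMix}

\subsection{Balanced words}
Call a word in the letters $U_1^{\pm1},\dots,U_m^{\pm1}$ \emph{balanced} if
exactly half of its letters have exponent $+1$. The commutator of any two words
is balanced.

\begin{lemma}\label{LmGap}
Let $U_1,\dots,U_m$ be unitary operators on a Hilbert space, and put
$\cL=\sum p_iU_i$ and $p_*=\min p_i$. If a balanced word of length $\ell\geq2$
equals the scalar $z$, then
\[
\|\cL^N\|\leq2\exp\Bigl(-\frac{p_*|1-z|^2}{4\ell^3}\,N\Bigr)
\quad\text{for all }N\geq0 .
\]
\end{lemma}

\begin{proof}
Take a vector $f$, put $f_j=\cL^jf$, and define $\eps\geq0$ by
$p_*\eps^2=\|f_0\|^2-\|f_\ell\|^2$. The norms $\|f_j\|$ are nonincreasing and
$f_{j+1}=\sum p_iU_if_j$. Expanding the squares, we get for $0\leq j<\ell$
\[
\sum_ip_i\|U_if_j-f_{j+1}\|^2=\|f_j\|^2-\|f_{j+1}\|^2\leq p_*\eps^2 .
\]
Hence, for every $i$,
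\[
\|U_if_j-f_{j+1}\|=\|U_i^{-1}f_{j+1}-f_j\|\leq\eps .
\]
Apply the letters of the word one at a time to $f_{\ell/2}$. Each letter raises
or lowers the index by one, with an error of norm at most $\eps$, and it
preserves the norms of the earlier errors. Since the word is balanced, the index
stays in $[0,\ell]$ and ends at $\ell/2$. Therefore
\[
|1-z|\,\|f_\ell\|\leq\|zf_{\ell/2}-f_{\ell/2}\|\leq\ell\eps .
\]
Squaring gives $(1+\delta)\|f_\ell\|^2\leq\|f_0\|^2$, where
$\delta=p_*|1-z|^2/\ell^2\leq1$. So
$\|\cL^\ell\|\leq(1+\delta)^{-1/2}\leq e^{-\delta/4}$, and
$\|\cL^N\|\leq e^{-\delta\lfloor N/\ell\rfloor/4}\leq2e^{-\delta N/(4\ell)}$.
\end{proof}

\subsection{Rapid mixing}
In order to cover Theorem~\ref{ThB} at the same time, we name the one property
of $\g$ that the proof uses.

\begin{definition}
The algebra $\g$ is \emph{$m$-spanned} if, for each $k\leq s$, the brackets
$[Y_1,\dots,Y_k]$ with at most $m$ distinct entries span $\g_k$ modulo
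$\g_{k+1}$.
\end{definition}

This holds trivially when $m\geq s$, and it passes from $\g$ to $\g/\g_s$.

\begin{theorem}\label{ThMain}
Let $m\geq2$ and let $\g$ be $m$-spanned of step $s$. Suppose that $\alpha$ is
$s$-Diophantine with exponent $\tau$. Then for every $\vec p$, every $q>0$ and
every integer $r>2\tau q+\dim M$ there is $C$ such that
\begin{equation}\label{EqMain}
\|\cL^NA\|_{L^2}\leq CN^{-q}\|A\|_{C^r}
\end{equation}
for all $N\geq1$ and all $A\in C^r(M)$ of mean zero.
\end{theorem}

\begin{proof}
Fix $\lambda\neq0$. We first choose a balanced word $h$ lying in $G_s$. If
$s=1$, take $h=g_1g_2^{-1}$, so that $\lambda(\log h)=\lambda(V_1-V_2)$. If
$s\geq2$, take $h=[g_{i_1},\dots,g_{i_s}]$. By \eqref{EqBCH},
\[
\lambda(\log h)=\lambda([V_{i_1},\dots,V_{i_s}])
=\sum_{j_1,\dots,j_s\leq n}\lambda([X_{j_1},\dots,X_{j_s}])\,
\alpha_{i_1j_1}\cdots\alpha_{i_sj_s}.
\]
Since $\g$ is $m$-spanned, we can choose $i_1,\dots,i_s\leq m$ so that this is
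not the zero polynomial in $\alpha$. (For $m\geq s$ the choice $1,\dots,s$
always works.)

In both cases the length of the word depends only on $s$, and
$\lambda(\log h)=P(\alpha)$ for a nonzero homogeneous polynomial $P$ of degree
$s$ whose coefficients lie in $\kappa^{-1}\Z$ and are $O(|\lambda|)$. The
integer $b$ nearest to $P(\alpha)$ is also $O(|\lambda|)$. Applying
\eqref{EqDio} to the nonzero polynomial $\kappa(P-b)$, we obtain
\begin{equation}\label{EqPhase}
\dist(\lambda(\log h),\Z)\geq c|\lambda|^{-\tau}.
\end{equation}
On $H_\lambda$, the operator $U_h$ is a balanced word in the $U_{g_i}^{\pm1}$
and equals the scalar $z=e^{2\pi i\lambda(\log h)}$. By \eqref{EqPhase},
$|1-z|\geq c|\lambda|^{-\tau}$. So Lemma~\ref{LmGap} gives
\[
\|\cL^N|_{H_\lambda}\|\leq2\exp(-cN|\lambda|^{-2\tau})
\leq CN^{-q}|\lambda|^{2\tau q}.
\]
Together with \eqref{EqFourier} and $r-2\tau q>d$, this yields
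\[
\|\cL^N(A-A_0)\|_{L^2}
\leq CN^{-q}\|A\|_{C^r}\sum_{\lambda\neq0}|\lambda|^{2\tau q-r}
\leq CN^{-q}\|A\|_{C^r}.
\]
If $s=1$, then $A_0=0$ and we are done. If $s\geq2$, then $A_0$ is a function of
mean zero on $\bar M$, and the projected walk satisfies the hypotheses with
$s-1$ in place of $s$. So \eqref{EqMain} holds for $A_0$ by induction on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
As $m\geq s$, the algebra $\g$ is $m$-spanned. By Lemma~\ref{LmDio}, $\alpha$ is
$s$-Diophantine for almost every tuple. For such a tuple and any $\vec p$, apply
\eqref{EqMain} to $A-\int A\,d\mu$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Special groups}\label{ScSpecial}

A nonabelian nilpotent group is \emph{quasi-abelian} if $\g$ contains an abelian
subalgebra of codimension one. A group is \emph{triangular} if $\g$ is
isomorphic to the algebra of all strictly upper triangular matrices of some
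size. The computations below are condensed forms of those in
\cite[\S5.1]{DDK}.

\begin{proof}[Proof of Theorem~\ref{ThB}]
By Theorem~\ref{ThMain} and Lemma~\ref{LmDio}, it is enough to show that $\g$ is
$2$-spanned. We check that the brackets $[X,Y,\dots,Y]$ of length $k$ span
$\g_k$ modulo $\g_{k+1}$. For $k\leq2$ there is nothing to prove.

\emph{Quasi-abelian groups.} Write $\g=\mathfrak a\oplus\R Y$ with $\mathfrak a$
abelian. A subalgebra of codimension one in a nilpotent algebra is an ideal.
Hence $\g_k=[\mathfrak a,Y,\dots,Y]$ for $k\geq2$.

\emph{Triangular groups.} The matrix units $E_{i,i+k}$ span $\g_k$ modulo
$\g_{k+1}$, and $E_{i,i+k}=[E_{i,i+1},Y,\dots,Y]$ for $Y=\sum_{j>i}E_{j,j+1}$.

\emph{Step $3$.} Suppose that a real linear functional $\lambda$ on $\g_3$
vanishes on every $[X,Y,Y]$. The trilinear form $T(X,Y,Z)=\lambda([X,Y,Z])$ is
then antisymmetric in its last two arguments as well as in its first two. It is
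therefore invariant under cyclic permutations, and the Jacobi identity reads
$3T=0$. So $\lambda=0$.
\end{proof}

\section{Drift and two generators}\label{ScDrift}

Some algebras of step $4$ are not $2$-spanned \cite[\S5.3]{DDK}. To handle all
groups we use another source of decay, the drift $\bar V=\sum p_iV_i$.

\begin{proposition}\label{PrDrift}
Let $m\geq2$. If the horizontal coordinates of $V_1-V_2$ and of $\bar V$ are
both $1$-Diophantine points of $\R^n$, then the walk is rapid mixing.
\end{proposition}

\begin{proof}
We argue by induction on $s$. For $s=1$ the proof of Theorem~\ref{ThMain}
applies, since the hypothesis on $V_1-V_2$ gives \eqref{EqPhase}. Let $s\geq2$,
$q\in\N$ and $\lambda\neq0$.

As $\g_s=[\g,\g_{s-1}]$, there is a basis vector $Y\in\g_{s-1}$ for which the
functional $\xi(V)=\lambda([V,Y])$ is nonzero. It vanishes on $\g_2$, so
$\kappa\xi$ is an integer linear form in the horizontal coordinates, with
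coefficients $O(|\lambda|)$. Thus, with $\tau$ the Diophantine exponent for
$\bar V$,
\begin{equation}\label{EqXi}
|\xi(\bar V)|\geq c|\lambda|^{-\tau},\qquad|\xi(V_i)|\leq C|\lambda| .
\end{equation}

For $g\in G$ we have $\Ad_gY=Y+[\log g,Y]$, and the last term lies in $\g_s$.
Hence for $f\in H_\lambda\cap C^q(M)$,
\[
YU_gf=U_g(\Ad_gY)f=U_gYf+2\pi i\,\xi(\log g)\,U_gf .
\]
The flow of $Y$ preserves $\mu$, so integration by parts gives
\[
2\pi i\,\xi(\log g)\langle U_gf,B\rangle
=-\langle U_gf,YB\rangle-\langle U_gYf,B\rangle .
\]
Since $Yf$ again lies in $H_\lambda$, we can apply this identity $q$ times.
Combining the result with the trivial bound, we get
\begin{equation}\label{EqShear}
|\langle U_gf,B\rangle|
\leq\min\bigl(1,|\xi(\log g)|^{-q}\bigr)\|f\|_{C^q}\|B\|_{C^q}.
\end{equation}

Let $W$ be the product of the first $N$ steps of the walk, so that
$\cL^N=\mathbb E\,U_W$. Since $\xi$ vanishes on $\g_2$, the variable
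$S=\xi(\log W)$ is a sum of $N$ independent terms, each equal to $\xi(V_i)$ with
probability $p_i$. In particular $\mathbb ES=N\xi(\bar V)$. Hoeffding's
inequality \cite{H} states that
$\mathbb P(|S-\mathbb ES|\geq Nt)\leq2e^{-Nt^2/(2a^2)}$ if the terms lie in
$[-a,a]$. Take $t=|\xi(\bar V)|/2$. By \eqref{EqXi}, we have
$|S|\geq cN|\lambda|^{-\tau}$ outside an event of probability at most
$2\exp(-cN|\lambda|^{-2\tau-2})$. Averaging \eqref{EqShear} over $g=W$, with
$f=A_\lambda$, we obtain
\[
|\langle\cL^NA_\lambda,B\rangle|
\leq CN^{-q}|\lambda|^{(2\tau+2)q}\|A_\lambda\|_{C^q}\|B\|_{C^q}.
\]
By \eqref{EqFourier}, the sum over $\lambda\neq0$ is at most
$CN^{-q}\|A\|_{C^r}\|B\|_{C^q}$ once $r>(2\tau+3)q+d$. For $A$ of mean zero, the
remaining term $\langle\cL^NA_0,B\rangle=\langle\cL^NA_0,B_0\rangle$ is a
correlation on $\bar M$, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
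For fixed $\vec p$, each of the two points in Proposition~\ref{PrDrift} is the
image of $\alpha$ under a surjective linear map $\R^{mn}\to\R^n$. By
Lemma~\ref{LmDio}, both are $1$-Diophantine for almost every $\alpha$.
\end{proof}

\appendix
\section{The uniform estimate}\label{AppSup}

The Central Limit Theorem in \cite[Appendix B]{DDK} is deduced from a bound on
$\|\cL^NA\|_{C^0}$. We show that \eqref{EqMain} implies this bound, so nothing
was lost in Theorems~\ref{ThA} and~\ref{ThB} by working in $L^2$.

Put $f=\cL^NA$ and $\nu=\dim M$. Each operator $\Ad_{g_i}-I$ maps $\g_k$ into
$\g_{k+1}$, so a product of $s$ of them vanishes. Hence $\|\Ad_W\|\leq CN^{s-1}$
for every product $W$ of $N$ generators, and
$\|f\|_{C^1}\leq CN^{s-1}\|A\|_{C^1}$. If $f\neq0$, then
$|f|\geq\frac12\|f\|_{C^0}$ on a ball of radius $c\|f\|_{C^0}/\|f\|_{C^1}$.
Therefore
\[
\|f\|_{C^0}^{\nu+2}\leq C\|f\|_{L^2}^2\|f\|_{C^1}^{\nu}
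\leq CN^{\nu(s-1)-2q}\|A\|_{C^r}^{\nu+2}.
\]
For $r>\nu+1$ we may take $q=(r-\nu-1)/(2\tau)$, and for smaller $r$ we use
$\|f\|_{C^0}\leq\|A\|_{C^0}$. This gives constants $a,b>0$, independent of $r$,
such that
\[
\|\cL^NA\|_{C^0}\leq C_rN^{-(ar-b)}\|A\|_{C^r}
\]
for all $A\in C^r(M)$ of mean zero.

\end{document}
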